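\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title[No uncountable equilateral sets in any norm]{On nonseparable Banach spaces with no uncountable equilateral set in any equivalent norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can every nonseparable Banach space be renormed so that it contains uncountably many points at equal distances from each other? Can this be done at least for the spaces $C(K)$? Both questions were left open by Koszmider, and both have positive answers under Martin's Maximum.

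We show that both answers are negative after adding uncountably many Cohen reals to any model of {\sf ZFC}. There is then a nonmetrizable compact space $K$ such that, in every equivalent norm on $C(K)$, every uncountable $r$-separated set has diameter at least $2r$. The constant $2$ is optimal. The space $K$ is first countable, and $C(K)$ is not isomorphic to $C(L)$ for any totally disconnected compact $L$.

The space is decoded from a sequence of generic reals. The same decoding applied to a strongly Luzin set shows that {\sf CH} suffices for the existence of a nonseparable $C(K)$ without support sets.
\end{abstract}

\maketitle

\section{Introduction and presentation of the main concepts}

All Banach spaces are real and all compact spaces are Hausdorff. The unit sphere of a Banach space $\X$ is denoted by $S_\X$. We use the following terminology from \cite{ramsey}.

\begin{definition}
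Let $\X$ be a Banach space and $r,\varepsilon>0$. A set $M\subseteq\X$ is called
\begin{enumerate}
\item $r$-separated if all distances between distinct points of $M$ are at least $r$, and separated if this holds for some $r>0$;
\item equilateral if all these distances are equal;
\item $\varepsilon$-approximately equilateral if all these distances lie in one open interval of length $2\varepsilon$;
\item hyperlateral if each uncountable separated subset of $M$ fails, for some $\varepsilon>0$, to contain an uncountable $\varepsilon$-approximately equilateral set.
\end{enumerate}
For nonseparable $\X$, let ${\mathsf k}^+(S_\X)$ be the supremum of all $r$ such that $S_\X$ contains an uncountable $r$-separated set. Let $\sigma(S_\X)$ be the infimum of all $r$ such that $S_\X$ is covered by countably many sets of diameter at most $r$.
\end{definition}

We always have $1\leq{\mathsf k}^+(S_\X)\leq\sigma(S_\X)\leq2$, the first inequality being the Riesz lemma. The leading idea of Koszmider's paper \cite{ramsey} is to regard the distance as a coloring of pairs. Ramsey-type principles, such as the Open Coloring Axiom {\sf OCA}, then give ${\mathsf k}^+(S_\X)=\sigma(S_\X)$ for large classes of spaces. In the opposite direction, anti-Ramsey objects can be converted into hyperlateral spheres. In particular, a strongly Luzin set is converted there into a space $C(K)$ whose supremum norm is hyperlateral and has ${\mathsf k}^+=1$ and $\sigma=2$.

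The first nonseparable Banach space without uncountable equilateral sets was obtained by forcing in \cite{equi}. Examples in {\sf ZFC} were found in \cite{pk-kottman, pk-hugh}, and further consistent ones in \cite{ad-kottman, pk-kamil}. All of them depend on the choice of the norm. Indeed, they contain uncountable biorthogonal systems, and Mercourakis and Vassiliadis proved in \cite{mv} that a space with such a system has an equivalent norm with an uncountable equilateral set. The following two questions were raised in the abstract and the introduction of \cite{equi}:
\begin{itemize}
\item[($R$)] Is it consistent that some nonseparable Banach space has no uncountable equilateral set in any equivalent norm?
\item[($R'$)] Can such a space be of the form $C(K)$?
\end{itemize}

One cannot ask for more than consistency. Todorcevic proved in \cite{stevo-biorth} that under Martin's Maximum every nonseparable Banach space has an uncountable biorthogonal system. Also, under {\sf MA}$+\neg${\sf CH} every nonseparable $C(K)$ has an uncountable equilateral set in its own norm (\cite{equi}). On the other hand, it is not enough to exclude biorthogonal systems. Kunen's space and the space of \cite{pk-rolewicz} have no uncountable ones, but they are of the form $C(K)$ with $K$ totally disconnected, so the characteristic functions of clopen sets form an uncountable equilateral set.

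We answer both questions positively. To do so we replace the anti-Ramsey behavior of one distance by an approximate linear relation, which every equivalent norm has to respect. For a sequence $(x_\alpha)_{\alpha<\omega_1}$ of vectors and a finite nonempty $A\subseteq\omega_1$, write $x_A=\frac1{|A|}\sum_{\alpha\in A}x_\alpha$. Our main definition is the following.

\begin{definition}\label{def-doubling}
A Banach space $\X$ is doubling if for every sequence $(x_\alpha)_{\alpha<\omega_1}$ in $\X$ and every $\varepsilon>0$ there are $\alpha<\beta<\omega_1$ and finite nonempty $A,B\subseteq\omega_1$ such that
$$\|2(x_\alpha-x_\beta)-(x_A-x_B)\|<\varepsilon.$$
\end{definition}

Thus some difference of two terms, after being doubled, still almost fits inside the convex hull of the sequence. Separable spaces are trivially doubling.

\begin{theorem}\label{main-cohen}
In every extension of a model of {\sf ZFC} by uncountably many Cohen reals there is a compact space $K$ of weight $\omega_1$ such that $C(K)$ is doubling. If $\Y$ is $C(K)$ with any equivalent norm, or any nonseparable Banach space isomorphic to a subspace of a quotient of $C(K)$, then:
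\begin{enumerate}
\item every uncountable $r$-separated subset of $\Y$ has diameter at least $2r$;
\item $\Y$ has no uncountable equilateral set, and is even hyperlateral;
\item ${\mathsf k}^+(S_\Y)=1$ and $\sigma(S_\Y)=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Lemma \ref{fibers} with Propositions \ref{generic} and \ref{geometry}.
\end{proof}

\begin{corollary}
The statement that every nonseparable $C(K)$ has an equivalent norm with an uncountable equilateral set is independent of {\sf ZFC}. The same statement for all nonseparable Banach spaces holds under Martin's Maximum. Its failure is consistent both with {\sf CH} and with $\neg${\sf CH}.
\end{corollary}
\begin{proof}
The positive parts are the results of \cite{equi, mv, stevo-biorth} quoted above. For the negative parts, use Theorem \ref{main-cohen} with $\omega_1$ or $\omega_2$ Cohen reals over a model of {\sf CH}.
\end{proof}

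We add three comments. First, the constant $2$ in item (1) cannot be increased for any nonseparable space, since its unit ball contains uncountable $r$-separated sets for all $r<1$. Item (3) says that the gap between the two constants is as large as possible in all norms at once. In particular, no renorming of $C(K)$ has an uncountable $(1+\varepsilon)$-separated set of unit vectors.

Secondly, the result bears on the isomorphic classification of spaces of continuous functions. Spaces $C(K)$ not isomorphic to any $C(L)$ with $L$ totally disconnected were constructed in \cite{few} and, with $K$ sequentially compact, in \cite{duke}. It was pointed out in \cite{equi} that a solution of ($R'$) could provide a first countable example. This is indeed the case.

\begin{theorem}\label{main-iso}
The space $K$ of Theorem \ref{main-cohen} is hereditarily separable and perfectly normal, and hence first countable. If $L$ is a nonmetrizable totally disconnected compact space, then $C(L)$ is not isomorphic to a subspace of a quotient of $C(K)$.
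\end{theorem}
\begin{proof}
Combine Propositions \ref{generic}, \ref{geometry} and \ref{topology}.
\end{proof}

The third comment concerns Rolewicz's problem. A nonempty closed convex set $C$ is a support set if each of its points minimizes over $C$ some continuous functional which is not constant on $C$. Rolewicz \cite{rolewicz} showed that separable spaces have no support sets and asked whether all nonseparable ones do. Counterexamples were obtained by forcing in \cite{pk-rolewicz, stevo-biorth}, and a partial result from {\sf CH} is due to D\v zamonja and Juh\'asz \cite{dj}. We do not know of an earlier counterexample from {\sf CH}. Our construction gives one, under the hypothesis used for $C(K)$ in \cite{ramsey}.

\begin{theorem}\label{main-ch}
Assume that there is a strongly Luzin set, which holds for example under {\sf CH}. Then some nonseparable space $C(K)$ contains no support set.
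\end{theorem}
\begin{proof}
Combine Lemma \ref{fibers} with Propositions \ref{luzin} and \ref{no-support}.
\end{proof}

Let us describe the method and its sources. We split $\omega_1$ points of the Cantor set into arcs. The use of arcs, and of the fact that a continuous function on an arc attains the midpoint of its range, comes from \cite{equi}; the Cantor set was used as the base in \cite{ckv}. The idea of reading the splitting functions off generic reals, one piece at a time, is taken from Section 5 of \cite{ramsey}. In those papers a splitting function depends only on the point of the base, and this produces an uncountable biorthogonal system. Here it may also depend on earlier arcs.

Amalgamations which force approximate linear relations go back to Shelah \cite{shelah} and are used in \cite{lat, pk-rolewicz, stevo-biorth}. The new step is the particular amalgamation of Lemma \ref{amalgam}. In it each of two functions takes its middle value on the arcs of the other, while averages of later functions reproduce their difference with either sign.

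Section 2 contains the notation and the consequences of being doubling. The compact spaces are defined in Section 3. Section 4 treats those induced by Cohen reals, and Section 5 those induced by strongly Luzin sets. Section 6 contains concluding remarks.

\section{Preliminaries}

\subsection{Notation and terminology}

For forcing and the $\Delta$-system lemma we refer to \cite{kunen}. We let $\N=\{0,1,2,\dots\}$. For a finite sequence $s$, the symbol $[s]$ denotes the set of infinite sequences extending it. For distinct sequences $r,r'$ of the same length, $\Delta(r,r')$ is the first place at which they differ. The sequence of $k$ zeros is $0^k$. For sets of ordinals, $E<F$ means that every element of $E$ is below every element of $F$.

A subsequence of an $\omega_1$-sequence is always uncountable and is enumerated increasingly. Functionals on $C(K)$ are identified with signed Radon measures.

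\subsection{Piecewise linear functions}

Let $\PL$ be the set of continuous piecewise affine functions $P:[0,1]\to\R$ with finitely many nodes, where the nodes and the values at the nodes are rational. Let $\Phi$ consist of the members of $\PL$ with values in $[0,1]$. The set $\PL$ is countable and dense in $C([0,1])$. It is closed under rational linear combinations, $\max$, $\min$, and composition on the right with members of $\Phi$.

\begin{lemma}\label{average}
Let $P\in\PL$ have range $[m-w,m+w]$.
\begin{enumerate}
\item There is a rational $a\in[0,1]$ with $P(a)=m$.
\item For every $N\geq1$ and $\theta\in\{-1,1\}$ there are $\varphi_1,\dots,\varphi_N\in\Phi$ such that for all $t\in[0,1]$
$$\Big|\frac1N\sum_{l=1}^N\big(P(\varphi_l(t))-m\big)-\theta\big(P(t)-m\big)\Big|\leq\frac{2w}N.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $m$ and $w$ are rational, so (1) follows from the intermediate value theorem applied to one affine piece of $P$.

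In (2) we may assume that $w>0$. Take rationals $v_0,v_1$ with $P(v_0)=m-w$ and $P(v_1)=m+w$, and put
$$h=\frac{w+\theta(P-m)}{2w},\qquad h_l=\min\big(1,\max(0,Nh-l+1)\big),\qquad\varphi_l=v_0+(v_1-v_0)h_l.$$
All these functions belong to $\Phi$, and $\sum_{l=1}^Nh_l=Nh$. If $h_l(t)\in\{0,1\}$, then
$$P(\varphi_l(t))-m=2wh_l(t)-w.$$
For a given $t$ there is at most one $l$ with $0<h_l(t)<1$, and for that $l$ the two sides differ by at most $2w$. The average of the right-hand sides is $2wh(t)-w=\theta(P(t)-m)$.
\end{proof}

\subsection{Doubling spaces and their spheres}

\begin{proposition}\label{geometry}
Let $\X$ be doubling, and let $\Y$ be isomorphic to a subspace of a quotient of $\X$. Then $\Y$ is doubling. If $\Y$ is nonseparable, it satisfies {\rm(1)--(3)} of Theorem \ref{main-cohen}.
\end{proposition}
\begin{proof}
Definition \ref{def-doubling} clearly passes to subspaces and to isomorphic spaces. It passes to quotients because any sequence in the quotient can be lifted.

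(1) Let $M\subseteq\Y$ be uncountable and $r$-separated, and choose distinct $x_\alpha\in M$ for $\alpha<\omega_1$. Each vector $x_A-x_B$ is an average of differences of points of $M$, so its norm is at most $diam(M)$. Hence for every $\varepsilon>0$ there are $\alpha<\beta$ with
$$2r\leq2\|x_\alpha-x_\beta\|\leq diam(M)+\varepsilon.$$

(2) Let $M$ be uncountable, $r$-separated and $\varepsilon$-approximately equilateral, and let $r'\geq r$ be the infimum of its distances. By (1) we have $2r'\leq diam(M)\leq r'+2\varepsilon$, so $\varepsilon\geq r/2$. This proves both claims.

(3) Since $diam(S_\Y)=2$, item (1) gives ${\mathsf k}^+(S_\Y)\leq1$. For $r<1$ the Riesz lemma gives an uncountable $r$-separated subset of $S_\Y$, so ${\mathsf k}^+(S_\Y)=1$. Any countable cover of $S_\Y$ has a member containing uncountably many points of this subset. By (1) that member has diameter at least $2r$. Thus $\sigma(S_\Y)=2$.
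\end{proof}

The arguments in the next proof are those of \cite{mv-ck}.

\begin{proposition}\label{topology}
Let $L$ be compact and let $C(L)$ be doubling. Then $L$ is hereditarily separable and perfectly normal. If $L$ is totally disconnected, it is metrizable.
\end{proposition}
\begin{proof}
By Proposition \ref{geometry}, $C(L)$ has no uncountable equilateral set. Suppose that $L$ is not hereditarily separable, or not hereditarily Lindel\"of. Then there are points $(z_\alpha)_{\alpha<\omega_1}$ such that each $z_\alpha$ lies outside the closure of the earlier points, or each lies outside the closure of the later points, respectively. Choose $f_\alpha\in S_{C(L)}$ equal to $1$ at $z_\alpha$ and to $-1$ on that closure. Any two of these functions are at distance $2$, a contradiction. A hereditarily Lindel\"of compact space is perfectly normal.

Finally, a nonmetrizable totally disconnected compact space has uncountably many clopen sets, and their characteristic functions form an equilateral set.
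\end{proof}

\section{Compact spaces induced by systems of codes}

Let $T=2^\N\times[0,1]^{\omega_1}$, with coordinate maps $b:T\to2^\N$ and $t_\xi:T\to[0,1]$ for $\xi<\omega_1$.

\begin{definition}\label{def-codes}
An instruction for $\xi<\omega_1$ is either a rational $a\in[0,1]$ or a pair $(\varphi,\eta)$ with $\varphi\in\Phi$ and $\eta<\xi$. In the second case we say that it names $\eta$. Let $\Lambda_\xi$ be the countably infinite set of all pairs $(e,\iota)$, where $e\in\{0,1\}$ and $\iota$ is an instruction for $\xi$.

A system of codes is a family of sequences
$$c_\xi=\big(r_\xi(n),\iota_\xi(n)\big)_{n\in\N}\in\Lambda_\xi^\N\qquad(\xi<\omega_1)$$
such that the points $r_\xi\in2^\N$ are distinct. It induces the space $K$ of all $z\in T$ with the following property. Whenever $b(z)\neq r_\xi$ and $n=\Delta(b(z),r_\xi)$, we have
\begin{equation}\label{rule}
t_\xi(z)=\begin{cases}a&\text{if }\iota_\xi(n)=a,\\ \varphi(t_\eta(z))&\text{if }\iota_\xi(n)=(\varphi,\eta).\end{cases}
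\end{equation}
We put $I_\xi=\{z\in K:b(z)=r_\xi\}$.
\end{definition}

A \emph{term} is a finite formal expression built from the symbols $t_\xi$ $(\xi<\omega_1)$ and $1_{[s]}$ $(s\in2^{<\N})$ by rational linear combinations, $\max$ and $\min$. We read $1_{[s]}$ as the characteristic function of $b^{-1}([s])$, so each term defines a continuous function on $T$. We use the same letter for a term and for the restriction of this function to $K$.

\begin{lemma}\label{fibers}
Let $K$ be induced by a system of codes.
\begin{enumerate}
\item $K$ is compact, and the terms are dense in $C(K)$.
\item Over each point of $2^\N\setminus\{r_\xi:\xi<\omega_1\}$ there lies exactly one point of $K$.
\item $t_\xi$ maps $I_\xi$ homeomorphically onto $[0,1]$, and $t_\eta$ is constant on $I_\xi$ for $\eta<\xi$.
\item Each $x\in C(K)$ is constant on $I_\xi$ for all sufficiently large $\xi<\omega_1$.
\item $K$ has weight $\omega_1$, so $C(K)$ is nonseparable.
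\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $\xi$ and $n$, condition (\ref{rule}) imposes a closed condition on the points of a clopen subset of $T$. So $K$ is closed in $T$. The closure of the set of terms is a vector sublattice of $C(K)$ which contains the constants and separates points. By the lattice form of the Stone--Weierstrass theorem it equals $C(K)$.

Fix the value of $b(z)$. Since instructions name only smaller ordinals, (\ref{rule}) determines the coordinates $t_\eta(z)$ by transfinite recursion. The only exception is that $t_\xi(z)$ is arbitrary when $b(z)=r_\xi$, and this happens for at most one $\xi$. This gives (2) and (3).

Each $x\in C(K)$ is a limit of a sequence of terms, and these involve only countably many coordinates. So (4) follows from (3). By (3) and (4), no countable set of continuous functions separates the points of $K$. As $T$ has weight $\omega_1$, we obtain (5).
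\end{proof}

\section{The spaces $C(K)$ induced by Cohen reals}

Let $\PP$ consist of all functions $p$ with a finite domain $F_p\subseteq\omega_1$ such that $p(\xi)$ is a finite sequence in $\Lambda_\xi$ for each $\xi\in F_p$. We put $q\leq p$ if $F_q\supseteq F_p$ and $q(\xi)$ extends $p(\xi)$ for all $\xi\in F_p$. As each $\Lambda_\xi$ is countably infinite, $\PP$ is the usual c.c.c.\ forcing which adds $\omega_1$ Cohen reals. We write $r^p_\xi$ for the sequence of first coordinates of $p(\xi)$. A system of codes \emph{extends} $p$ if $c_\xi$ extends $p(\xi)$ for all $\xi\in F_p$.

\subsection{Closed conditions}

\begin{definition}
A condition $p\in\PP$ is closed of height $n$ if
\begin{enumerate}
\item all the sequences $p(\xi)$, $\xi\in F_p$, have length $n$;
\item the sequences $r^p_\xi$, $\xi\in F_p$, are distinct;
\item every ordinal named in $p$ belongs to $F_p$.
\end{enumerate}
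Such a $p$ supports a term $u$ if $\xi\in F_p$ for each $t_\xi$ occurring in $u$, and $|s|\leq n$ for each $1_{[s]}$ occurring in $u$.

Two such pairs $(p,u)$ and $(p',u')$ are isomorphic if the heights agree, $|F_p|=|F_{p'}|$, and renaming the ordinals by the increasing bijection $F_p\to F_{p'}$ turns $p$ into $p'$ and $u$ into $u'$.
\end{definition}

There are only countably many isomorphism types. For each term $u$, the closed conditions supporting $u$ are dense in $\PP$. To see this, add to the domain of a given condition all ordinals named in it or occurring in $u$. Then prolong all the sequences to a large common length, using only the instruction $0$ and making the sequences of first coordinates distinct. In particular, a generic filter yields a system of codes.

\begin{lemma}\label{normal}
Let $p$ be a closed condition of height $n$ which supports a term $u$. There are functions $P_s\in\PL$ for $s\in2^n$, depending only on the isomorphism type of $(p,u)$, with the following property. Let $K$ be induced by a system of codes extending $p$, and let $z\in K$ satisfy $b(z)\in[s]$.
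\begin{enumerate}
\item If $s=r^p_\xi$ for some $\xi\in F_p$, then $u(z)=P_s(t_\xi(z))$.
\item Otherwise $P_s$ is constant, and $u(z)$ is its value.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s$ and define $\psi_\eta\in\Phi$ by recursion on $\eta\in F_p$. If $r^p_\eta=s$, let $\psi_\eta$ be the identity. Otherwise consider the instruction of $p(\eta)$ at the place $\Delta(s,r^p_\eta)<n$. If it is a rational $a$, let $\psi_\eta$ be constantly $a$. If it is $(\varphi,\zeta)$, then $\zeta\in F_p$ and $\zeta<\eta$, and we let $\psi_\eta=\varphi\circ\psi_\zeta$.

In case (1) the ordinal $\xi$ is unique, and induction using (\ref{rule}) gives $t_\eta(z)=\psi_\eta(t_\xi(z))$ for all $\eta\in F_p$. In case (2) the same induction shows that each $\psi_\eta$ is constant with value $t_\eta(z)$. To obtain $P_s$, substitute in $u$ the function $\psi_\eta$ for $t_\eta$, and for each $1_{[s']}$ its constant value over $[s]$. The construction uses only the isomorphism type of $(p,u)$.
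\end{proof}

\subsection{The amalgamation}

\begin{lemma}\label{amalgam}
Let $N\geq1$ and $k=2N+2$. Let $(p_j,u_j)$, $j<k$, be isomorphic pairs, where $p_j$ is closed of height $n$ and supports $u_j$. Suppose that
$$F_{p_j}=R\cup E_j,\qquad R<E_0<E_1<\dots<E_{k-1}.$$
Let $M=\max_s\|P_s\|_\infty$, where the $P_s$ are given by Lemma \ref{normal}. Then there is $q\in\PP$ below all the $p_j$ such that, whenever $K$ is induced by a system of codes extending $q$, we have in $C(K)$
\begin{equation}\label{relation}
\Big\|2(u_0-u_1)-\frac1N\sum_{l=1}^N\big(u_{1+l}-u_{1+N+l}\big)\Big\|\leq\frac{4M}N.
\end{equation}
\end{lemma}
\begin{proof}
The increasing bijections between the domains fix $R$, and the ordinals named by $p_j(\xi)$ for $\xi\in R$ lie in $R$. So the $p_j$ agree on $R$, and we let $q$ agree with them there.

Write $E_j=\{\xi^j_1<\dots<\xi^j_d\}$, where $d=0$ is allowed. For $1\leq i\leq d$, the sequence $s_i=r^{p_j}_{\xi^j_i}\in2^n$ does not depend on $j$. Let $[m_i-w_i,m_i+w_i]$ be the range of $P_{s_i}$, so that $w_i\leq M$. By Lemma \ref{average} choose a rational $a_i$ with $P_{s_i}(a_i)=m_i$, and functions $\varphi^+_{i,l}$ and $\varphi^-_{i,l}$, $1\leq l\leq N$, corresponding to $P_{s_i}$ and to $\theta=1$ and $\theta=-1$ respectively. Define
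$$q(\xi^j_i)=p_j(\xi^j_i)\conc\big((0,\iota^{i,j}_0),\dots,(0,\iota^{i,j}_{j-1}),(1,\iota^{i,j}_j)\big).$$
Here $\iota^{i,j}_e=a_i$ in all cases except the following ones, where $1\leq l\leq N$:
\begin{align*}
\iota^{i,j}_0&=(\varphi^+_{i,l},\xi^0_i),&\iota^{i,j}_1&=(\varphi^-_{i,l},\xi^1_i)&&\text{if }j=1+l,\\
\iota^{i,j}_0&=(\varphi^-_{i,l},\xi^0_i),&\iota^{i,j}_1&=(\varphi^+_{i,l},\xi^1_i)&&\text{if }j=1+N+l.
\end{align*}
These are instructions for $\xi^j_i$ because $E_0<E_1<E_j$ for $j\geq2$. So $q\in\PP$, and $q\leq p_j$ for all $j$.

Let $K$ be induced by a system extending $q$, and let $z\in K$. We estimate the value $D$ at $z$ of the function in (\ref{relation}). The coefficients of this function sum to zero. If $b(z)$ lies in none of the sets $[s_i]$, then all the values $u_j(z)$ coincide by Lemma \ref{normal}, so $D=0$.

Now let $b(z)\in[s_i]$ and put
$$v_j=u_j(z)-m_i=P_{s_i}\big(t_{\xi^j_i}(z)\big)-m_i.$$
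Then $|v_j|\leq M$ and $D=2(v_0-v_1)-(V-V')$, where
$$V=\frac1N\sum_{l=1}^Nv_{1+l},\qquad V'=\frac1N\sum_{l=1}^Nv_{1+N+l}.$$
Recall that $r_{\xi^j_i}$ extends $s_i\conc0^j\conc1$. If $b(z)$ extends $s_i\conc0^k$, then for each $j$ the coordinate $t_{\xi^j_i}(z)$ is given by the instruction $\iota^{i,j}_j=a_i$. So all the $v_j$ vanish and $D=0$.

Otherwise $b(z)$ extends $s_i\conc0^e\conc1$ for some $e<k$. For $j<e$ the coordinate $t_{\xi^j_i}(z)$ is again given by $\iota^{i,j}_j=a_i$, so $v_j=0$. For $j>e$ it is given by $\iota^{i,j}_e$. There are three cases.

\smallskip
\emph{Case 1: $e\geq2$.} Then $v_j=0$ for all $j\neq e$, so $|D|\leq M/N$.

\smallskip
\emph{Case 2: $e=0$.} Then $v_1=0$. Put $t=t_{\xi^0_i}(z)$. We have $v_0=P_{s_i}(t)-m_i$ and
$$v_{1+l}=P_{s_i}(\varphi^+_{i,l}(t))-m_i,\qquad v_{1+N+l}=P_{s_i}(\varphi^-_{i,l}(t))-m_i.$$
By Lemma \ref{average}, $|V-v_0|\leq2M/N$ and $|V'+v_0|\leq2M/N$. Hence $|D|\leq4M/N$.

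\smallskip
\emph{Case 3: $e=1$.} Then $v_0=0$. The same computation, with $t=t_{\xi^1_i}(z)$ and the signs interchanged, gives $|V+v_1|\leq2M/N$ and $|V'-v_1|\leq2M/N$. Again $|D|\leq4M/N$.
\end{proof}

\subsection{The generic space}

\begin{proposition}\label{generic}
The forcing $\PP$ forces that $C(K)$ is doubling, where $K$ is induced by the generic system of codes. Consequently, in every extension by uncountably many Cohen reals some system of codes induces a space $K$ with $C(K)$ doubling.
\end{proposition}
\begin{proof}
By Lemma \ref{fibers} (1) it is enough to verify Definition \ref{def-doubling} for sequences of terms. Indeed, moving each $x_\alpha$ by at most $\delta$ changes the norm in that definition by at most $6\delta$.

Let $\varepsilon>0$ be rational, and let $p$ force that $(\dot u_\alpha)_{\alpha<\omega_1}$ is a sequence of terms. Terms are finite objects, so they belong to the ground model. For each $\alpha$ choose a term $u_\alpha$ and a condition $p_\alpha\leq p$ which forces $\dot u_\alpha=u_\alpha$. Extending $p_\alpha$, we may assume that it is closed and supports $u_\alpha$.

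By the $\Delta$-system lemma and the countability of the set of types, there is an uncountable $S\subseteq\omega_1$ such that the pairs $(p_\alpha,u_\alpha)$, $\alpha\in S$, are isomorphic and
$$F_{p_\alpha}=R\cup E_\alpha,\qquad R<E_\alpha<E_\beta\quad\text{for }\alpha<\beta\text{ in }S.$$
The constant $M$ of Lemma \ref{amalgam} is determined by the common type. Choose $N$ with $4M/N<\varepsilon$, and then $\alpha_0<\dots<\alpha_{2N+1}$ in $S$. Let $q\leq p$ be the condition constructed in Lemma \ref{amalgam} from the corresponding pairs.

This construction uses only finite data, so the lemma applies to the same $q$ in the extension. Hence $q$ forces the inequality of Definition \ref{def-doubling} for $\alpha_0<\alpha_1$ and
$$A=\{\alpha_2,\dots,\alpha_{N+1}\},\qquad B=\{\alpha_{N+2},\dots,\alpha_{2N+1}\}.$$
Such conditions can be found below every extension of $p$, which proves the first statement.

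For the second statement, note that adding $\kappa\geq\omega_1$ Cohen reals is equivalent to adding $\kappa$ Cohen reals and then forcing with $\PP$.
\end{proof}

\section{The spaces $C(K)$ induced by strongly Luzin sets}

An uncountable $L\subseteq\R$ is \emph{strongly Luzin} if, for every $d\geq1$, each uncountable family of pairwise disjoint $d$-tuples of distinct elements of $L$ is somewhere dense in $\R^d$. Such sets exist under {\sf CH} (see Section 6 of \cite{stevo-problems}).

A sequence $(x_\alpha,\mu_\alpha)_{\alpha<\omega_1}$ in $\X\times\X^*$ is \emph{semi-biorthogonal} if for all $\alpha<\beta<\omega_1$
$$\mu_\alpha(x_\alpha)=1,\qquad\mu_\beta(x_\alpha)=0,\qquad\mu_\alpha(x_\beta)\geq0.$$
Borwein and Vanderwerff proved in \cite{bv} that $\X$ contains a support set if and only if it admits such a sequence. To exclude these sequences we need to control only finitely many arcs at a time. The following variant of Definition 3.1 of \cite{equi} will be enough.

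\begin{definition}\label{def-anti}
A system of codes is anti-Ramsey if the following holds. Suppose that $d\geq1$, $\varphi_1,\dots,\varphi_d\in\Phi$, $a_1,\dots,a_d\in\Q\cap[0,1]$, and $\xi^\alpha_i$ $(\alpha<\omega_1$, $1\leq i\leq d)$ are distinct countable ordinals. Then there are $\alpha<\beta$ such that for all $i$
$$t_{\xi^\alpha_i}=a_i\ \text{ on }I_{\xi^\beta_i},\qquad t_{\xi^\beta_i}=\varphi_i\circ t_{\xi^\alpha_i}\ \text{ on }I_{\xi^\alpha_i}.$$
\end{definition}

\begin{proposition}\label{luzin}
If there is a strongly Luzin set, then there is an anti-Ramsey system of codes.
\end{proposition}
\begin{proof}
Let $\Omega=\{0,1\}\times\big((\Q\cap[0,1])\cup(\Phi\times\N)\big)$, with the discrete topology. The space $\Omega^\N$ is homeomorphic to the irrationals. So there are distinct $y_\xi\in\Omega^\N$, $\xi<\omega_1$, such that
\begin{itemize}
\item[$(*)$] every uncountable family of pairwise disjoint $d$-tuples of distinct points $y_\xi$ is somewhere dense in $(\Omega^\N)^d$.
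\end{itemize}
Let $r_\xi\in2^\N$ be the sequence of first coordinates of $y_\xi$. The points of $\Omega^\N$ with prescribed first coordinates form a nowhere dense set. By $(*)$ we may therefore pass to a subsequence on which the $r_\xi$ are distinct.

Fix injections $\rho_\xi:\xi\to\N$ such that $\rho_\xi|\delta$ and $\rho_\delta$ differ at only finitely many places whenever $\delta<\xi<\omega_1$. These are provided by the usual construction of an Aronszajn tree (\cite{kunen}). Obtain $c_\xi$ from $y_\xi$ by replacing each entry $(\varphi,k)$ with $(\varphi,\eta)$ if $k=\rho_\xi(\eta)$, and with the instruction $0$ if $k$ is not in the range of $\rho_\xi$.

Given the data of Definition \ref{def-anti}, put $y^\alpha=(y_{\xi^\alpha_1},\dots,y_{\xi^\alpha_d})$. Discard those $y^\alpha$ which lie in a basic open set containing only countably many of these tuples, and apply $(*)$ to the remaining ones. We obtain a nonempty basic open set $O\subseteq(\Omega^\N)^d$ which contains uncountably many $y^\alpha$ and in which they are dense.

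Choose a countable $A\subseteq\omega_1$ such that $\{y^\alpha:\alpha\in A\}$ is dense in $O$. Choose $\delta<\omega_1$ above $A$ and above all $\xi^\alpha_i$ with $\alpha\in A$. There are only countably many restrictions $\rho_\xi|\delta$. So there are an uncountable $B\subseteq\omega_1\setminus\delta$ and maps $\rho^1,\dots,\rho^d$ such that for all $\beta\in B$ and all $i$
$$y^\beta\in O,\qquad\xi^\beta_i\geq\delta,\qquad\rho_{\xi^\beta_i}|\delta=\rho^i.$$

Let $G$ be the set of all $(g_1,\dots,g_d)\in O$ for which there are $\alpha\in A$ and $n\in\N$ such that for all $i$
$$g_i|n=y_{\xi^\alpha_i}|n,\qquad y_{\xi^\alpha_i}(n)=(0,a_i),\qquad g_i(n)=\big(1,(\varphi_i,\rho^i(\xi^\alpha_i))\big).$$
This set is open. It is also dense in $O$. Indeed, given $\tau_1,\dots,\tau_d\in\Omega^n$ with $\prod_i[\tau_i]\subseteq O$, we can find $\alpha\in A$ with $y_{\xi^\alpha_i}\in[\tau_i\conc(0,a_i)]$ for all $i$, and then prolong each $\tau_i$ by the required value of $g_i(n)$.

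Thus $O\setminus G$ is nowhere dense, and by $(*)$ there is $\beta\in B$ with $y^\beta\in G$. For the corresponding $\alpha<\beta$ and $n$ we have, for all $i$,
$$\Delta(r_{\xi^\alpha_i},r_{\xi^\beta_i})=n,\qquad\iota_{\xi^\alpha_i}(n)=a_i,\qquad\iota_{\xi^\beta_i}(n)=(\varphi_i,\xi^\alpha_i).$$
The conclusion now follows from (\ref{rule}).
\end{proof}

\begin{proposition}\label{no-support}
If $K$ is induced by an anti-Ramsey system of codes, then $C(K)$ has no semi-biorthogonal sequence of length $\omega_1$, and hence no support set.
\end{proposition}
\begin{proof}
Suppose that $(x_\alpha,\mu_\alpha)_{\alpha<\omega_1}$ is semi-biorthogonal. We will pass to subsequences several times. First we may assume that $\|x_\alpha\|,\|\mu_\alpha\|\leq M$ for all $\alpha$. Fix $\varepsilon>0$. We write $\lambda\approx\lambda'$ if $|\lambda-\lambda'|\leq C\varepsilon$, where $C$ depends only on $M$.

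\smallskip
\emph{Step 1: decomposing the measures.} Choose finite $F_\alpha\subseteq\omega_1$ with
$$\sum_{\xi\notin F_\alpha}|\mu_\alpha|(I_\xi)<\varepsilon.$$
By the $\Delta$-system lemma we may assume that, for some $\delta<\omega_1$ and $d\geq0$, the sets $F_\alpha\setminus\delta=\{\xi^\alpha_1,\dots,\xi^\alpha_d\}$ have $d$ elements and are pairwise disjoint. Let $\mu_{\alpha,i}$ be the restriction of $\mu_\alpha$ to $I_{\xi^\alpha_i}$. Let $\nu_\alpha$ be its restriction to the complement of the countably many arcs $I_\xi$ with $\xi\geq\delta$ and $|\mu_\alpha|(I_\xi)>0$. Then $|\nu_\alpha|(I_\xi)=0$ for all $\xi\geq\delta$, and
\begin{equation}\label{decomposition}
\Big\|\mu_\alpha-\nu_\alpha-\sum_i\mu_{\alpha,i}\Big\|<\varepsilon,\qquad\sum_i\|\mu_{\alpha,i}\|\leq M.
\end{equation}

\smallskip
\emph{Step 2: the measures $\nu_\alpha$.} Let $\pi$ be the projection of $K$ into $2^\N\times[0,1]^\delta$. Its image $K'$ is compact and metrizable. By Lemma \ref{fibers}, the fibers of $\pi$ with more than one point are the arcs $I_\xi$ for $\xi\geq\delta$, and $x_\alpha$ is constant on all but countably many of them.

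The maximum and the minimum of $x_\alpha$ on the fibers of $\pi$ define an upper and a lower semicontinuous function on $K'$. These two functions agree off a countable set, which is null for the image of $|\nu_\alpha|$ under $\pi$. They are monotone limits of continuous functions, from above and from below respectively. So there are $f,h\in C(K')$ with
$$f\circ\pi\leq x_\alpha\leq h\circ\pi,\qquad\int(h-f)\circ\pi\,d|\nu_\alpha|<\varepsilon.$$
After slightly lowering $f$ and raising $h$, we can take them from a fixed countable dense subset of $C(K')$. Hence we may assume that they do not depend on $\alpha$. It follows that
\begin{equation}\label{sandwich}
|\nu_\alpha(x_\beta)-\nu_\alpha(x_\alpha)|<\varepsilon\quad\text{for all }\alpha,\beta.
\end{equation}

\smallskip
\emph{Step 3: the arcs.} By Lemma \ref{fibers} (3), for each $\alpha$ and $i$ there is $P_i\in\PL$ with $|x_\alpha-P_i\circ t_{\xi^\alpha_i}|<\varepsilon$ on $I_{\xi^\alpha_i}$. By compactness, this inequality holds on $K\cap b^{-1}(U_i)$ for some clopen neighborhood $U_i$ of $r_{\xi^\alpha_i}$. We may assume that $P_i$ and $U_i$ do not depend on $\alpha$. Let $m_i$ be the midpoint of the range of $P_i$, and let $a_i$ be a rational with $P_i(a_i)=m_i$.

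Apply Lemma \ref{average} (2) with $\theta=-1$ and $N$ large, and integrate with respect to $\mu_{\alpha,i}$. One of the $N$ integrals is at most their average, so some $\varphi_i\in\Phi$ satisfies
\begin{equation}\label{reflect}
\int(P_i\circ\varphi_i\circ t_{\xi^\alpha_i}-m_i)\,d\mu_{\alpha,i}\leq-\int(P_i\circ t_{\xi^\alpha_i}-m_i)\,d\mu_{\alpha,i}+\varepsilon\|\mu_{\alpha,i}\|.
\end{equation}
We may assume that $\varphi_i$ does not depend on $\alpha$. Put
$$\lambda_\alpha=\nu_\alpha(x_\alpha)+\sum_im_i\,\mu_{\alpha,i}(K),\qquad\kappa_\alpha=\sum_i\int(P_i\circ t_{\xi^\alpha_i}-m_i)\,d\mu_{\alpha,i}.$$
We may also assume that $|\lambda_\alpha-\lambda_\beta|<\varepsilon$ for all $\alpha,\beta$.

\smallskip
\emph{Step 4: the contradiction.} Take $\alpha<\beta$ as in Definition \ref{def-anti}; if $d=0$, take any $\alpha<\beta$. Both $r_{\xi^\alpha_i}$ and $r_{\xi^\beta_i}$ lie in $U_i$. Therefore $x_\alpha$ is within $\varepsilon$ of $m_i$ on $I_{\xi^\beta_i}$, and $x_\beta$ is within $\varepsilon$ of $P_i\circ\varphi_i\circ t_{\xi^\alpha_i}$ on $I_{\xi^\alpha_i}$. By (\ref{decomposition}) and (\ref{sandwich}),
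$$1=\mu_\alpha(x_\alpha)\approx\lambda_\alpha+\kappa_\alpha,\qquad0=\mu_\beta(x_\alpha)\approx\lambda_\beta\approx\lambda_\alpha.$$
So $\lambda_\alpha\approx0$ and $\kappa_\alpha\approx1$. In the same way, and then by (\ref{reflect}),
$$\mu_\alpha(x_\beta)\approx\lambda_\alpha+\sum_i\int(P_i\circ\varphi_i\circ t_{\xi^\alpha_i}-m_i)\,d\mu_{\alpha,i}\leq\lambda_\alpha-\kappa_\alpha+M\varepsilon\approx-1.$$
For sufficiently small $\varepsilon$ this contradicts $\mu_\alpha(x_\beta)\geq0$.
\end{proof}

\section{Concluding remarks}

The space $K$ of Theorem \ref{main-cohen} is separable, so $C(K)$ embeds isometrically into $\ell_\infty$. The dichotomies in Section 3 of \cite{ramsey} show the limits of this phenomenon. They give ${\mathsf k}^+(S_\X)=\sigma(S_\X)$ for every nonseparable subspace $\X\subseteq\ell_\infty$ which is analytic in $\R^\N$, and under {\sf OCA} for all nonseparable subspaces of $\ell_\infty$. By Proposition \ref{geometry}, none of these spaces is doubling.

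C\'uth, Kurka and Vejnar proved in \cite{ckv} that for every infinite compact $L$ the space $C(L\times\{0,1\})$ contains an equilateral set whose cardinality is the weight of $L$. Hence our $C(K)$ is not isomorphic to its square. It also follows that, in the models of Theorem \ref{main-cohen}, having no uncountable equilateral set in any equivalent norm is not preserved by finite direct sums.

We do not know whether {\sf CH} alone gives a positive answer to ($R$). Lemma \ref{amalgam} needs control of all the ordinals named in a closed condition, and Definition \ref{def-anti} does not provide it. We also do not know whether a nonseparable Banach space can fail, in every equivalent norm, to contain uncountably many unit vectors at distances strictly greater than $1$. By a theorem of Kania and Kochanek \cite{tt}, such a space cannot be of the form $C(K)$.

\end{document}
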